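\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ch}{\operatorname{ch}}

\title{Even blocks in complexes of bridgeless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graphs on $n$ labeled vertices which are not $2$-edge-connected form a simplicial complex. Unlike its analog for vertex connectivity, which arises in Vassiliev's work on spaces of knots, this complex has homology in many dimensions. We determine its homotopy type. It is a wedge of spheres, and each sphere is built from a cactus of triangles and squares. We count the spheres in each dimension and compute the character of the symmetric group on each homology group. The proof filters graphs by the number of blocks having an even number of vertices. We also show that for $k=5$ and for every $k\geq 7$, the complex of graphs which are not $k$-edge-connected has torsion in its homology for all large $n$.
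\end{abstract}

\section{Introduction}

Complexes of graphs defined by connectivity conditions were brought into topology by Vassiliev \cite{V1,V2}, who met them while resolving the discriminant in the space of knots. The complex of disconnected graphs on $n$ vertices is a wedge of $(n-1)!$ spheres of dimension $n-3$. Babson, Bj\"orner, Linusson, Shareshian and Welker \cite{BBLSW} and Turchin \cite{Tu} answered a question of Vassiliev by showing that the graphs which are not $2$-connected form a wedge of $(n-2)!$ spheres of dimension $2n-5$. Jonsson \cite{J1} later settled the $3$-connected case, where again all the spheres have the same dimension.

The analogs for edge connectivity are just as easy to define. All of our graphs are simple. A graph is \emph{$k$-edge-connected} if it remains connected whenever fewer than $k$ edges are deleted. Let $\Delta_n^k$ be the simplicial complex whose vertices are the edges of the complete graph on $\{1,\ldots,n\}$, and whose simplices are the graphs on this vertex set which are not $k$-edge-connected. We call $2$-edge-connected graphs \emph{bridgeless}, so that bridgeless graphs are always connected, and we write $\Delta_n$ for $\Delta_n^2$.

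The complex $\Delta_n$ is the subject of Chapter 23 of Jonsson's book \cite{J2}, which builds on work of Shareshian and Wachs. Jonsson constructs a discrete Morse matching whose critical cells have dimension between $(3n-7)/2$ and $(5n-11)/3$, enumerates these cells, and studies the homology at the two ends of this range. For odd $n$, the bottom group is related to the complex of graphs which are not factor-critical, studied by Linusson, Shareshian and Welker \cite{LSW}. To our knowledge the groups in between have not been determined, and neither has the homotopy type. The difficulty is that there are cells in adjacent dimensions, so counting them gives only an upper bound.

In this paper we determine the homotopy type of $\Delta_n$ for all $n$. Write $[x^m]f$ for the coefficient of $x^m$ in a power series $f$.

\begin{theorem}\label{main}
For $n\geq 3$ the complex $\Delta_n$ is homotopy equivalent to a wedge of spheres. For each pair of integers $a,b\geq 0$ with $2a+3b=n-1$, the wedge contains
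$$\beta(a,b)=\frac{(n-1)!\,n^{b-1}}{b!}\,[x^{n-1}]\Big((1+x^2)^{n/2}\,(x-\arctan x)^b\Big)$$
spheres of dimension $3a+5b-2$, and it contains no others. All of these numbers are positive, so $\widetilde H_i(\Delta_n)\neq 0$ exactly when $(3n-7)/2\leq i\leq (5n-11)/3$.
\end{theorem}

Our approach is to split a graph into blocks at its cut vertices, and to count the blocks with an even number of vertices. This count cannot go down when an edge is deleted, so it defines a filtration. In Sections 2 and 3 we show that each quotient of the filtration has homology in a single degree. This homology has a basis of explicit cycles, attached to graphs whose blocks are $a$ triangles and $b$ squares.

In Section 4 we realize these cycles by simplicial spheres in $\Delta_n$, which gives the homotopy type.

In Section 5 we turn to larger $k$. Gluing graphs at a cut vertex gives a split injection of chain complexes, from which we deduce

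\begin{theorem}\label{torsion}
Let $k=5$ or $k\geq 7$, and let $n\geq k^2+2$. Then the homology of $\Delta_n^k$ contains an element of order $3$. In particular $\Delta_n^k$ is not homotopy equivalent to a wedge of spheres.
\end{theorem}

{\bf Remark.} We do not compute the homotopy type of $\Delta^k_n$ for $k\geq 3$, and our argument says nothing about torsion when $k=3$, $4$ or $6$.
\medskip

The last section contains the count which completes the proof of Theorem~\ref{main}, a table of Betti numbers, and the characters of the symmetric group.

\section{Chains of blocks}

We work over $\Z$. For a finite set $V$, let $\Lambda(V)$ be the exterior algebra on the edges of the complete graph on $V$. Its monomials are the graphs with vertex set $V$, with edges ordered up to even permutation, and the degree of a graph is its number of edges. Let $\partial$ be the derivation of degree $-1$ sending each edge to $1$. If $|V|\geq 2$, multiplication by any edge is a contracting homotopy.

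If a family of graphs on $V$ is closed under adding edges, then the graphs outside the family span a subcomplex of $\Lambda(V)$. We call the quotient the \emph{complex of the family}. Let $\B(V)$ be the complex of bridgeless graphs; the graph with one vertex counts as bridgeless. For $|V|=n\geq 2$ the long exact sequence gives
\begin{equation}\label{shift}
H_d(\B(V))\cong \widetilde H_{d-2}(\Delta_n).
\end{equation}

A \emph{block} of a connected graph is a maximal connected subgraph which has at least one edge and has no cut vertex of its own. A connected graph is bridgeless if and only if each block has at least three vertices. If the blocks have $n_1,\ldots,n_j$ vertices, then $\sum (n_i-1)=|V|-1$. Let $\T(V)$ be the complex of graphs on $V$ which consist of a single block.

Call a block \emph{even} if it has an even number of vertices. Suppose we delete an edge from an even block, and the result is still connected. By the formula above, at least one of the resulting blocks is even. Hence the bridgeless graphs with at least $b$ even blocks span a subcomplex of $\B(V)$. The successive quotient $\B^b(V)$ is spanned by the graphs with exactly $b$ even blocks, and we put
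$$\overline\B(V)=\bigoplus_b \B^b(V).$$

Next we construct some cycles. On three or four vertices, a graph is bridgeless if and only if it is a single block, so $\B(V)=\T(V)$. On three vertices the only such graph is the triangle. On four vertices there are three squares, six squares with one diagonal, and the complete graph. If $Q$ is a square with diagonals $e$ and $e'$, then $\partial(Qe)=\partial(Qe')=Q$ in $\B(V)$. Thus the three elements $Q(e-e')$ are a basis for the cycles of degree $5$. The boundary of the complete graph is their sum, with suitable signs. So the homology is $\Z^2$ in degree $5$, and any two of the three cycles form a basis.

By a \emph{cactus} we mean a connected graph whose blocks are all triangles or squares. If $C$ is a cactus on $V$, let $z_C$ be the product of its triangles and of the elements $Q(e-e')$ for its squares $Q$. This is well defined up to sign. A union of two graphs sharing exactly one vertex is bridgeless if and only if both graphs are, so $z_C$ is a cycle in $\B(V)$. We call it a \emph{cactus cycle}. If $C$ has $a$ triangles and $b$ squares, then $|V|-1=2a+3b$, the degree of $z_C$ is $3a+5b$, and every term of $z_C$ has exactly $b$ even blocks.

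Now fix two distinct vertices $r,s$ of a set $U$. A graph on $U$ is a \emph{network} from $r$ to $s$ if every vertex lies on a simple path from $r$ to $s$. Let $\N(U)$ be the complex of such networks.

In a block, every vertex lies on a simple path between any two given distinct vertices. It follows that a network is the same thing as a connected graph whose blocks are arranged in a line from $r$ to $s$. More precisely, the vertex sets $U_1,\ldots,U_j$ of its blocks form a \emph{string}: they cover $U$, there are distinct vertices $r=x_0,x_1,\ldots,x_j=s$ with $x_{i-1},x_i\in U_i$, and the only overlaps are $U_i\cap U_{i+1}=\{x_i\}$.

The next lemma uses the familiar device of adding and removing one fixed edge (compare \cite{Sh,J2}).

\begin{lemma}\label{cone}
If $|U|\geq 3$, then $\N(U)$ is acyclic.
\end{lemma}

\begin{proof}
The only simple path from $r$ to $s$ which uses the edge $rs$ is that edge itself. Since $U$ has a third vertex, adding or removing $rs$ has no effect on whether a graph is a network. So multiplication by $rs$ descends to a contracting homotopy of $\N(U)$.
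\end{proof}

Let $\F^j\subset \N(U)$ be the subcomplex spanned by networks with at least $j$ blocks. Then
\begin{equation}\label{strings}
\F^j/\F^{j+1}\cong\bigoplus \T(U_1)\otimes\cdots\otimes \T(U_j),
\end{equation}
where the sum is over strings of length $j$. Let $d$ be the differential on the $E^1$ term of the resulting spectral sequence. Concatenation of networks is a chain map which adds the numbers of blocks, so $d$ satisfies the Leibniz rule for concatenation.

We will need the homology of $\T(U)$, which is known from \cite{BBLSW,Tu}, together with a formula for $d$. Both come out of the same induction. A \emph{spanning path} of $U$ is a simple path from $r$ to $s$ in the complete graph on $U$ which visits every vertex.

\begin{lemma}\label{blocks}
Let $|U|=m+1\geq 2$. The homology of $\T(U)$ is free and concentrated in degree $2m-1$. It has a basis of classes $[\sigma]$, one for each spanning path $\sigma$, such that
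$$d[\sigma]=\sum_{\sigma=\sigma'\sigma''}[\sigma'][\sigma''].$$
The sum is over all ways of cutting $\sigma$ at an interior vertex.
\end{lemma}

\begin{proof}
If $m=1$, let $[\sigma]$ be the class of the single edge. Suppose $m\geq 2$, and that the classes have been chosen for all shorter paths. By (\ref{strings}) and the K\"unneth formula, for $j\geq 2$ the homology of $\F^j/\F^{j+1}$ is concentrated in degree $2m-j$. It has a basis of products $[\sigma_1]\cdots[\sigma_j]$, which correspond to spanning paths $\sigma$ with a choice of $j-1$ interior vertices.

Each $[\sigma_i]$ has odd degree. By the Leibniz rule, the products belonging to a fixed $\sigma$ therefore form the unaugmented cochain complex of the simplex on the interior vertices of $\sigma$. The cohomology of this complex is $\Z$, generated by $\sum[\sigma'][\sigma'']$. Hence $H_*(\F^2)$ is concentrated in degree $2m-2$, and maps isomorphically onto the subgroup of $H_*(\F^2/\F^3)$ which has these sums as a basis.

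By Lemma~\ref{cone}, the connecting map from $H_*(\T(U))=H_*(\F^1/\F^2)$ to $H_{*-1}(\F^2)$ is an isomorphism. Its composite with the map to $H_{*-1}(\F^2/\F^3)$ is $d$. We define $[\sigma]$ to be the preimage of $\sum[\sigma'][\sigma'']$.
\end{proof}

We now impose both of our conditions on blocks. The networks with at least $b$ even blocks span a subcomplex of $\N(U)$. Let $\Pp^b(U)$ be its quotient by the networks which have more than $b$ even blocks or are not bridgeless, and put $\overline\Pp(U)=\bigoplus_b\Pp^b(U)$.

Suppose $\sigma$ is a spanning path with $m$ edges, where $m\not\equiv 1 \pmod 3$. Starting at $r$, cut $\sigma$ into pieces with three edges, leaving a last piece with two edges if $m\equiv 2$. Join the two ends of each piece by an edge. The result is a cactus $C(\sigma)$ with $\lfloor m/3\rfloor$ squares and at most one triangle.

\begin{lemma}\label{networks}
Let $|U|=m+1\geq 2$. If $m\equiv 1\pmod 3$, then $\overline\Pp(U)$ is acyclic. Otherwise its homology is free, and the cycles $z_{C(\sigma)}$ form a basis as $\sigma$ ranges over the spanning paths.
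\end{lemma}

\begin{proof}
Filter $\Pp^b(U)$ by the number of blocks. The successive quotients consist of those summands of (\ref{strings}) in which all the $U_i$ have at least three elements and exactly $b$ of them have even size. The differential on $E^1$ is obtained from $d$ by discarding the terms which lie in other summands. The $j$-th column of $E^1$ is concentrated in degree $2m-j$, so there are no further differentials and no extension problems.

By Lemma~\ref{blocks}, the $E^1$ term for $\overline\Pp(U)$ is a direct sum of copies of one complex $W_m$, with one copy for each spanning path. Write $t_i$ for a piece of the path with $i$ edges. The corresponding block is even when $i$ is odd. Thus $W_m$ has a basis of words $t_{i_1}\cdots t_{i_j}$ whose indices are at least $2$ and add up to $m$. Its differential is the derivation given by
$$d\,t_i=\sum t_{i'}t_{i''},$$
where the sum is over $i'+i''=i$ with $i',i''\geq 2$ not both odd.

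Since $d\,t_3=0$, we may filter $W_m$ by the length $c$ of the initial run of $t_3$'s. The quotient for a given $c$ is spanned by the words $t_3^c\,v$, where the indices of $v$ add up to $m-3c$ and $v$ does not begin with $t_3$. If $m-3c$ is $1$ or $3$ there is no such word. If $m-3c$ is $0$ or $2$ there is exactly one.

Suppose $m-3c\geq 4$. The words in which $v$ begins with $t_2$ span a subcomplex. The component of $d$ from the remaining words to this subcomplex is
$$t_3^c\,t_i\,v'\longmapsto \pm\, t_3^c\,t_2\,t_{i-2}\,v'\qquad (i\geq 4),$$
which is an isomorphism. So this quotient is acyclic.

It follows that the homology of $W_m$ is freely generated by $t_3^c$ if $m=3c$, is freely generated by $t_3^ct_2$ if $m=3c+2$, and is zero otherwise. Summing over $\sigma$, we find that the homology of $\overline\Pp(U)$ is
$$\bigoplus H_*(\T(U_1))\otimes\cdots\otimes H_*(\T(U_j)),$$
the sum being over strings with $|U_i|=4$ for $i<j$ and $|U_j|\in\{3,4\}$. When $|U_i|=4$, the two spanning paths from $x_{i-1}$ to $x_i$ close up to two different squares, whose cycles are a basis of $H_*(\T(U_i))$. When $|U_i|=3$ the triangle is a basis. Hence the $z_{C(\sigma)}$ form a basis.
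\end{proof}

The pattern of period three in this proof is the one found by Kozlov \cite{Ko} for the independence complex of a path.

\section{Bridgeless graphs}

We will use the following observation twice. Suppose a chain complex has a finite filtration whose successive quotients have free homology. Suppose also that each element of a basis for these homology groups lifts to a cycle in the corresponding subcomplex. Then all connecting homomorphisms vanish, and the lifts form a basis for the homology of the whole complex.

\begin{theorem}\label{homology}
Let $|V|=n\geq 1$.
\begin{enumerate}
\item The homology of $\B^b(V)$ is free and has a basis of cactus cycles with $b$ squares. It is concentrated in degree $3a+5b$, where $2a+3b=n-1$, and vanishes if there is no such integer $a\geq 0$.
\item Taken together for all $b$, these cycles are a basis for the homology of $\B(V)$. For $2a+3b=n-1$ there is an isomorphism $H_{3a+5b}(\B(V))\cong H_{3a+5b}(\B^b(V))$ which commutes with permutations of $V$.
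\end{enumerate}
\end{theorem}

\begin{proof}
We prove the first statement by induction on $n$. If $n=1$, the complex is $\Z$, generated by the cactus with no blocks. Let $n\geq 2$, and choose distinct vertices $r,s\in V$.

The \emph{core} of a connected graph $G$ on $V$ is the union of the blocks through which a simple path from $r$ to $s$ must pass. Its vertex set $U$ consists of the vertices which lie on such a path. The rest of $G$ hangs from the core at cut vertices. That is, there is a unique partition of $V$ into sets $V_u$, one for each $u\in U$ and with $u\in V_u$, such that $G$ is the union of its core and of connected graphs $G_u$ on the sets $V_u$. Conversely, any such union of a network on $U$ and connected graphs on the $V_u$ has that network as its core. The blocks of $G$ are the blocks of the core together with those of the $G_u$.

Deleting an edge cannot enlarge $U$, so we may filter $\overline\B(V)$ by $|U|$. Suppose we delete an edge from a bridgeless graph $G$. The result is bridgeless with the same number of even blocks if and only if this is true of the piece, either the core or some $G_u$, containing the edge. In that case, the set $U$ stays the same if and only if what is left of the core is still a network on $U$. The sets $V_u$ are then unchanged as well. Therefore the associated graded complex is
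\begin{equation}\label{core}
\bigoplus_{U,\,(V_u)}\ \overline\Pp(U)\otimes\bigotimes_{u\in U}\overline\B(V_u).
\end{equation}

Each $V_u$ is smaller than $V$. By Lemma~\ref{networks}, the inductive hypothesis and the K\"unneth formula, the homology of (\ref{core}) is free, with basis the products
\begin{equation}\label{basis}
z_{C(\sigma)}\prod_{u\in U} z_{C_u}.
\end{equation}
Here $|U|\not\equiv 2\pmod 3$, $\sigma$ is a spanning path of $U$, and $z_{C_u}$ runs over a basis of cactus cycles for $V_u$. The product (\ref{basis}) is the cactus cycle of the union of $C(\sigma)$ and the $C_u$. So it is a cycle in $\overline\B(V)$, and the core of each of its terms has vertex set $U$. By the observation above, these cycles are a basis for $H_*(\overline\B(V))$. A cactus cycle lies in $\B^b(V)$ exactly when the cactus has $b$ squares, which proves the first statement.

Cactus cycles are also cycles in $\B(V)$. Applying the observation to the filtration by the number of even blocks, we see that the same cycles are a basis for $H_*(\B(V))$. This filtration is preserved by permutations of $V$. The degree $3a+5b=(3n-3+b)/2$ determines $b$, so only one of its quotients contributes in each degree. This gives the equivariant isomorphism.
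\end{proof}

\section{Geometric realization of the cactus cycles}

Let $C$ be a cactus on $\{1,\ldots,n\}$ with $a$ triangles and $b$ squares, where $n\geq 3$. Let $D_C$ be the simplicial complex whose simplices consist of any set of edges of $C$, together with at most one diagonal of each square. It is the join of a simplex on $3a+4b$ vertices with $b$ copies of the $0$-sphere. Hence $D_C$ is a ball of dimension $3a+5b-1$. Its boundary sphere $S_C$ consists of those simplices which omit at least one edge of $C$.

\begin{lemma}\label{sphere}
The sphere $S_C$ is a subcomplex of $\Delta_n$. Under the isomorphism (\ref{shift}), its fundamental class corresponds to $\pm z_C$.
\end{lemma}

\begin{proof}
A graph in $D_C$ is bridgeless if and only if its restriction to the vertex set of each block of $C$ is bridgeless. A triangle with a side omitted is not bridgeless. Neither is a square with a side omitted and at most one diagonal added. Thus $S_C\subset\Delta_n$. The chain $z_C$ is the fundamental chain of the join $D_C$, and the isomorphism (\ref{shift}) sends it to its boundary.
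\end{proof}

\begin{proposition}\label{wedge}
For $n\geq 3$, the complex $\Delta_n$ is homotopy equivalent to the wedge of the spheres $S_C$, where $z_C$ ranges over the basis of Theorem~\ref{homology}.
\end{proposition}

\begin{proof}
The complex $\Delta_3$ is the boundary of a $2$-simplex, and equals $S_C$ for the triangle $C$. Let $n\geq 4$. A bridgeless graph on $n$ vertices has at least $n$ edges, so $\Delta_n$ contains the full $2$-skeleton of the simplex and is simply connected. Joining each $S_C$ to a base point by a path gives a map from the wedge to $\Delta_n$. By Theorem~\ref{homology} and Lemma~\ref{sphere}, this map is an isomorphism on integral homology. The spheres have dimension at least $3$, so the wedge is also simply connected, and Whitehead's theorem applies.
\end{proof}

\section{Higher edge connectivity}

Fix $k\geq 2$, and let $\E(V)$ be the complex of $k$-edge-connected graphs on $V$. As in (\ref{shift}), we have $H_d(\E(V))\cong\widetilde H_{d-2}(\Delta^k_n)$ when $|V|=n\geq 2$.

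\begin{lemma}\label{split}
If $V=V_1\cup V_2$ and $V_1\cap V_2=\{x\}$, then $\E(V_1)\otimes\E(V_2)$ is a direct summand of the chain complex $\E(V)$.
\end{lemma}

\begin{proof}
The union of graphs $G_1$ on $V_1$ and $G_2$ on $V_2$ is $k$-edge-connected if and only if both are. So multiplication defines a chain map
$$\mu\colon \E(V_1)\otimes\E(V_2)\to\E(V).$$

In the other direction, define a map of algebras $\rho\colon\Lambda(V)\to\Lambda(V_1)\otimes\Lambda(V_2)$ as follows. An edge with both ends in $V_1$, or both ends in $V_2$, is sent to itself. An edge $vw$ with $v\in V_1\setminus\{x\}$ and $w\in V_2\setminus\{x\}$ is sent to $vx$. Since $\rho$ takes edges to edges, it commutes with $\partial$.

For a graph $G$, either $\rho(G)=0$ or $\rho(G)=\pm G_1\otimes G_2$, where $G_2$ is the subgraph induced on $V_2$ and $G_1$ is obtained by collapsing $V_2$ to the vertex $x$. Suppose that $G_1$ and $G_2$ are $k$-edge-connected, and divide $V$ into two nonempty parts. If $V_2$ meets both parts, then at least $k$ edges of $G_2$ run between them. If not, the edges between the two parts form a cut of $G_1$, and again there are at least $k$. So $G$ is $k$-edge-connected.

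It follows that $\rho$ descends to a chain map $\E(V)\to\E(V_1)\otimes\E(V_2)$. By construction $\rho\mu$ is the identity.
\end{proof}

The \emph{matching complex} $M_m$ is the simplicial complex of sets of pairwise disjoint edges on $m$ vertices. Its integral homology contains an element of order $3$ for $m=7$ and for every $m\geq 9$. This is due to Bouc \cite{Bo} and to Shareshian and Wachs \cite{SW}, except for $m=9$ and $m=11$, which are among the computer calculations reported in \cite{BBLSW}.

\begin{proof}[Proof of Theorem~\ref{torsion}]
On $k+1$ vertices the only $k$-edge-connected graph is the complete graph, so $\E(V)$ is a copy of $\Z$ in a single degree.

On $k+2$ vertices, a graph is $k$-edge-connected if and only if every vertex has valence at least $k$. Indeed, the smaller side of a cut has $p\leq k$ vertices, so under this hypothesis the cut has at least $p(k-p+1)\geq k$ edges. These graphs are exactly the complements of matchings. Taking complements identifies $\E(V)$, up to signs and regrading, with the augmented cochain complex of $M_{k+2}$. For $k=5$ or $k\geq 7$, its homology therefore contains an element of order $3$.

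Every integer which is at least $k(k-1)$ is a sum of copies of $k$ and $k+1$. So if $n\geq k^2+2$ we can write $n-1=pk+p'(k+1)$ with $p\geq 0$ and $p'\geq 1$. By repeated use of Lemma~\ref{split}, the complex on $n$ vertices has a direct summand which is a tensor product of $p$ complexes of the first kind and $p'$ of the second. By the K\"unneth formula, the homology of this summand contains an element of order $3$.
\end{proof}

\section{Calculations}

It remains to count the basis (\ref{basis}). Let $\beta_n(q)$ be the polynomial whose coefficient of $q^b$ is the rank of the homology of $\B^b(V)$ for $|V|=n$. Put
$$w=\sum_{n\geq 1}\beta_n(q)\frac{y^{n-1}}{(n-1)!},\qquad f=yw=\sum_{n\geq 1}n\,\beta_n(q)\frac{y^n}{n!}.$$

We count with exponential generating functions on the set $V\setminus\{r,s\}$. The sets $V_r\setminus\{r\}$ and $V_s\setminus\{s\}$, with their basis elements, each contribute a factor $w$. Each interior vertex $u$ of $\sigma$ contributes the pointed set $V_u$ with a basis element, which gives a factor $f$. These pointed sets are linearly ordered by $\sigma$. A path with $3c+1$ interior vertices gives $c$ squares, and a path with $3c+2$ interior vertices gives $c+1$. Hence
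$$\frac{dw}{dy}=w^2\,\frac{f+qf^2}{1-qf^3},\qquad\text{and so}\qquad y\,\frac{df}{dy}=\frac{f(1+f^2)}{1-qf^3}.$$

Let $\Phi(x)=(1+x^2)^{1/2}\exp\big(q(x-\arctan x)\big)$. Then
$$\frac1x-\frac{\Phi'(x)}{\Phi(x)}=\frac1x-\frac{x+qx^2}{1+x^2}=\frac{1-qx^3}{x(1+x^2)}.$$
The differential equation now says that $f/(y\,\Phi(f))$ has zero logarithmic derivative. Its constant term is $1$, so $f=y\,\Phi(f)$. Lagrange inversion gives
$$\beta_n(q)=\frac{(n-1)!}{n}\,[x^{n-1}]\,\Phi(x)^n.$$
The coefficient of $q^b$ is the number $\beta(a,b)$ in Theorem~\ref{main}.

To see that $\beta(a,b)>0$, choose $C(\sigma)$ in (\ref{basis}) to be a single triangle or square, put all the remaining vertices in $V_r$, and use induction on $a+b$. The equations $2a+3b=n-1$ and $i=3a+5b-2$ are equivalent to $a=5n-11-3i$ and $b=2i-3n+7$, which gives the stated range of dimensions. Together with Proposition~\ref{wedge}, this proves Theorem~\ref{main}.

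At the two ends of the range the formula simplifies to
$$\beta(a,0)=\big(1\cdot 3\cdots(2a-1)\big)^2,\qquad \beta(0,b)=\frac{(3b)!\,(3b+1)^{b-1}}{3^b\,b!}.$$
For $3\leq n\leq 10$, the nonzero reduced homology groups are
\begin{alignat*}{2}
&\widetilde H_1(\Delta_3)\cong\Z &&\\
&\widetilde H_3(\Delta_4)\cong\Z^2 &&\\
&\widetilde H_4(\Delta_5)\cong\Z^9 &&\\
&\widetilde H_6(\Delta_6)\cong\Z^{96} &&\\
&\widetilde H_7(\Delta_7)\cong\Z^{225} &\qquad&\widetilde H_8(\Delta_7)\cong\Z^{280}\\
&\widetilde H_9(\Delta_8)\cong\Z^{6768} &&\\
&\widetilde H_{10}(\Delta_9)\cong\Z^{11025} &&\widetilde H_{11}(\Delta_9)\cong\Z^{66528}\\
&\widetilde H_{12}(\Delta_{10})\cong\Z^{702720} &&\widetilde H_{13}(\Delta_{10})\cong\Z^{224000}.
\end{alignat*}

Our basis depends on choices of vertices, but the filtration by even blocks does not, and it determines the action of the symmetric group on rational homology. Write $\ch$ for the Frobenius characteristic. Let $\tau_m=\ch H_{2m-3}(\T(U))$ for $|U|=m$; these characters are computed in \cite{BBLSW}. Put
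$$L=-\sum_{m\geq 3\text{ odd}}\tau_m\;-\;q\sum_{m\geq 4\text{ even}}\tau_m,\qquad L'=\frac{\partial L}{\partial p_1}.$$
Here $p_j$ and $h_j$ are the power sums and the complete symmetric functions, and $\circ$ will denote plethysm, with $p_j\circ q=q^j$. Let $R$ be the series determined recursively by
$$R=p_1\sum_{j\geq 0}h_j\circ L'\circ R.$$

\begin{theorem}
The characters of the symmetric groups on the homology of the complexes $\Delta_n$ are given by
$$p_1+\sum_{(a,b)\neq(0,0)}(-1)^{a+b}q^b\,\ch\widetilde H_{3a+5b-2}(\Delta_{2a+3b+1})\;=\;R+L\circ R-R\cdot(L'\circ R).$$
\end{theorem}

\begin{proof}
By Theorem~\ref{homology}, the left side is the sum over $n$ and $b$ of $q^b$ times the equivariant Euler characteristic of $\B^b(\{1,\ldots,n\})$. By Lemma~\ref{blocks}, $L$ is the corresponding sum for single blocks with at least three vertices. Both sums may be computed on chain groups.

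A bridgeless graph with a marked vertex consists of a set of blocks through that vertex, together with a bridgeless graph attached at each of their other vertices. So these graphs are counted by $R$. In the same way, bridgeless graphs with a marked block are counted by $L\circ R$, and those with a marked block and a marked vertex in that block are counted by $R\cdot(L'\circ R)$.

The incidence graph of the vertices and blocks of a connected graph is a tree, so its equivariant Euler characteristic is the trivial character of the automorphism group of the graph. Adding the first two series and subtracting the third therefore counts each bridgeless graph once. This is the dissymmetry argument of \cite[Chapter 4]{BLL}.
\end{proof}

\end{document}
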